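\documentclass[12pt,aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\usepackage{slashed}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bz}{\bm{\zeta}}

\begin{document}

\title{Complete tree--level electron scattering in metric--affine bumblebee gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the complete tree--level amplitude for electron scattering in \textit{metric--affine} bumblebee gravity. It is exact in the nonminimal coupling $\xi$, holds for a timelike, null or spacelike vacuum value $b^\mu$, and includes the graviton, the Nambu--Goldstone vector and the massive mode. The rescaling and the quadrupolar modulation of the Coulomb interaction recently reported at order $\xi b^2$ cancel, because the electron and the vector propagate in the same metric. The hydrogen and clock limits drawn from them therefore do not constrain the model. Instead, \textit{non--metricity} gives a particle of momentum $p^\mu$ the additional charge $\zeta\cdot p$, where $\zeta^\mu=\xi b^\mu/(1+\xi b^2)$. We obtain the interparticle potential and the relativistic cross section in closed form. A timelike background makes the Mott coupling depend on the energy, whereas a spacelike one produces a dipolar asymmetry under reversal of the beam. An exact nonlinear solution confirms the timelike potential for a source at rest, where the linear expansion is singular. If the vector is the photon and the laboratory fields are weak compared with the background, the neutrality of the neutron gives $|\zeta^0|\lesssim8\times10^{-22}\,\mathrm{GeV}^{-1}$, ten orders of magnitude below the limit from hydrogen.
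\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lorentz symmetry is broken spontaneously when a tensor field acquires a vacuum expectation value, as may happen in string theory \cite{KS}. The Standard--Model Extension (SME) describes the resulting effects at low energies \cite{CK,K04}, and the bumblebee model is one of its simplest dynamical realizations. In this model a potential drives a vector $B_\mu$ to a nonzero value $b_\mu$. The Nambu--Goldstone modes behave as a photon in an axial gauge \cite{Nambu,BK}, while the massive mode does not propagate \cite{BFK}.

The \textit{metric--affine} version was formulated by Delhom \textit{et al.} \cite{Delhom1,Delhom2}. There the term $\xi B^\mu B^\nu R_{\mu\nu}$ is built from an independent connection. Eliminating the connection gives Einstein gravity for an auxiliary metric, and the resulting \textit{non--metricity} couples $B_\mu$ to all matter.

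Two recent works have studied fermion scattering in this theory. Ara\'ujo Filho \cite{AF} used the denominator of the vector propagator as a static Green kernel. He found a rescaled Coulomb potential for timelike $b^\mu$ and a quadrupolar correction for spacelike $b^\mu$. From these he inferred $|\xi b^2|\lesssim8.1\times10^{-11}$ and, at best, $|\xi b^2|\lesssim2.5\times10^{-18}$, respectively. Furtado \textit{et al.} \cite{Furtado} used the induced vertex and the time component of the propagator, and obtained an attractive nonrelativistic potential of order $\xi^2b^2$. Both calculations are truncated in $\xi$ and omit the graviton. In the metric formulation, gravitational scattering was considered in Ref.~\cite{Maluf}. The work closest to ours in method is that of Ara\'ujo Filho and Barros \cite{AFB}, who computed the exchange between conserved sources in metric quadratic bumblebee gravity, for matter with no direct coupling to $B_\mu$.

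In this work we solve the coupled linear equations of the \textit{metric--affine} theory with sources, without expanding in $\xi$. The main result is the amplitude in Eq.~\eqref{amp}. It shows that the corrections of Ref.~\cite{AF} cancel and that the force of Ref.~\cite{Furtado} is repulsive and four times larger. It also identifies the leading physical effect, a charge proportional to momentum. We then derive the potential, the relativistic cross sections and a new bound from the neutrality of the neutron.

Two of our ingredients are known. A Lorentz--violating metric shared by photons and matter can be removed by a change of coordinates \cite{KM,BK04,Seifert}. Also, the curvature coupling acts as a current for the vector \cite{BK,Delhom1}, which makes neutral matter radiate in the metric theory \cite{AFrad}. To our knowledge, the exact amplitude, the cross sections and the bound obtained here are new.

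\section{Bumblebee gravity in the \textit{metric--affine} formalism}

We use the signature $(+,-,-,-)$, set $\hbar=c=1$, and choose the sign of the Ricci tensor so that gravity is attractive for $\kappa^2=8\pi G>0$. The action is \cite{Delhom1}
\begin{equation}
S=\int\dd^4x\sqrt{-g}\left[\frac{1}{2\kappa^2}\big(g^{\mu\nu}+\xi B^\mu B^\nu\big)R_{\mu\nu}(\Gamma)-\frac14B_{\mu\nu}B^{\mu\nu}-\frac{\lambda}{4}(X-b^2)^2+\mathcal L_M\right],
\label{action}
\end{equation}
where $B_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu$, $X=g^{\mu\nu}B_\mu B_\nu$ and $\lambda>0$. The constant $b^2$ may be positive, zero or negative.

As in Ref.~\cite{AF}, matter is minimally coupled to $g_{\mu\nu}$ and does not couple to $\Gamma$. We allow each species a term $-e_aB_\mu\bar\psi_a\gamma^\mu\psi_a$ in $\mathcal L_M$. If the $e_a$ are the electric charges, the bumblebee field is the photon. This identification is implicit in Ref.~\cite{AF}, where the bumblebee potential binds the hydrogen atom. The choice $e_a=0$ gives the model of Refs.~\cite{Delhom1,Furtado}, in which the photon is a separate matter field.

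Up to a projective transformation, $\Gamma$ is the Levi--Civita connection of
\begin{equation}
h_{\mu\nu}=\sqrt{1+\xi X}\left(g_{\mu\nu}-\frac{\xi B_\mu B_\nu}{1+\xi X}\right),\qquad
h^{\mu\nu}=\frac{g^{\mu\nu}+\xi B^\mu B^\nu}{\sqrt{1+\xi X}},
\label{hmap}
\end{equation}
and the first term of Eq.~\eqref{action} becomes the Einstein--Hilbert action of $h_{\mu\nu}$ \cite{Delhom1}. All the other terms, including the kinetic term of $B_\mu$, are built from $g_{\mu\nu}$.

A constant metric $\bar g_{\mu\nu}$ and a constant nonzero $b_\mu$ with $\bar g^{\mu\nu}b_\mu b_\nu=b^2$ solve the vacuum equations. The \textit{non--metricity} $\nabla^{(\Gamma)}_\lambda g_{\mu\nu}$ vanishes on this solution, since both metrics are constant. We choose linear coordinates in which $\bar g_{\mu\nu}=\eta_{\mu\nu}$, which are those defined by material rods and clocks, and move indices with $\eta_{\mu\nu}$. It is convenient to define
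\begin{equation}
\ell=\xi b^2,\quad w=1+\ell,\quad \zeta^\mu=\frac{\xi b^\mu}{w},\quad
N_{\mu\nu}=\eta_{\mu\nu}-\zeta_\mu b_\nu,\quad K_{\mu\nu}=\eta_{\mu\nu}+\zeta_\mu b_\nu .
\label{defs}
\end{equation}
We assume $w>0$, so that $h_{\mu\nu}$ is Lorentzian. In the vacuum,
\begin{equation}
\bar h_{\mu\nu}=\sqrt w\,N_{\mu\nu},\qquad \bar h^{\mu\nu}=\frac{\eta^{\mu\nu}+\xi b^\mu b^\nu}{\sqrt w},\qquad \sqrt{-\bar h}=\sqrt w .
\label{hbar}
\end{equation}
The constant $e_ab_\mu$ is removed from $\mathcal L_M$ by $\psi_a\to e^{-ie_ab\cdot x}\psi_a$. Free particles then obey the ordinary Dirac equation.

\section{Pole structure of the exchange amplitude}

\subsection{Quadratic action}

Let $g_{\mu\nu}=\eta_{\mu\nu}+H_{\mu\nu}$, $B_\mu=b_\mu+A_\mu$ and $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$. From Eq.~\eqref{hmap}, the linear variations $\varphi=\delta X$ and $s_{\mu\nu}=\delta h_{\mu\nu}/\sqrt w$ are
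\begin{align}
\varphi&=2\,b\cdot A-b^\mu b^\nu H_{\mu\nu},\label{phi}\\
s_{\mu\nu}&=H_{\mu\nu}-\zeta_\mu A_\nu-\zeta_\nu A_\mu+\frac{\xi\varphi}{2w}K_{\mu\nu}.\label{smap}
\end{align}
The Einstein--Hilbert action is stationary at $\bar h_{\mu\nu}$. Its quadratic part therefore depends only on $s_{\mu\nu}$, and is the Fierz--Pauli Lagrangian $\mathcal L_{\rm FP}[s]$ on the background \eqref{hbar}. The field strength and the potential vanish in the vacuum, so they contribute only $-\frac14F_{\mu\nu}F^{\mu\nu}-\frac\lambda4\varphi^2$. Matter enters through
\begin{equation}
\mathcal L_{\rm int}=-\frac12T^{\mu\nu}H_{\mu\nu}-j^\mu A_\mu,\qquad \partial_\mu T^{\mu\nu}=0,\qquad\partial_\mu j^\mu=0,
\label{Lint}
\end{equation}
where $j^\mu=\sum_ae_a\bar\psi_a\gamma^\mu\psi_a$. Eliminating $H_{\mu\nu}$ from $\mathcal L_{\rm int}$ with Eq.~\eqref{smap}, we find
\begin{equation}
\mathcal L_2=\mathcal L_{\rm FP}[s]-\frac12T^{\mu\nu}s_{\mu\nu}-\frac14F_{\mu\nu}F^{\mu\nu}-J^\mu A_\mu-\frac\lambda4\varphi^2+\frac{\xi}{4w}\Theta\varphi,
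\label{L2}
\end{equation}
with
\begin{equation}
J^\mu=j^\mu+T^{\mu\nu}\zeta_\nu,\qquad \Theta=K_{\mu\nu}T^{\mu\nu}.
\label{J}
\end{equation}
Since $\zeta_\nu$ is constant, $J^\mu$ is conserved. No expansion in $\xi$ has been made.

\subsection{Solution of the field equations}

The fields $s_{\mu\nu}$, $A_\mu$ and $\varphi$ are not independent, so we vary $H_{\mu\nu}$ and $A_\mu$. Define
\begin{equation}
\mathcal E^{\mu\nu}=\frac{\delta S_{\rm FP}}{\delta s_{\mu\nu}}-\frac12T^{\mu\nu},\qquad
\rho=\frac{\xi}{2w}K_{\mu\nu}\mathcal E^{\mu\nu}-\frac12\left(\lambda\varphi-\frac{\xi\Theta}{2w}\right).
\label{rho}
\end{equation}
Using Eq.~\eqref{smap} and dropping a total derivative,
\begin{equation}
\delta\mathcal L_2=\mathcal E^{\mu\nu}\delta H_{\mu\nu}+\big(\partial_\mu F^{\mu\nu}-J^\nu-2\zeta_\mu\mathcal E^{\mu\nu}\big)\delta A_\nu+\rho\,\delta\varphi .
\end{equation}
We insert $\delta\varphi$ from Eq.~\eqref{phi} and use $1-\zeta\cdot b=1/w$. The field equations become
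\begin{equation}
\mathcal E^{\mu\nu}=\rho\,b^\mu b^\nu,\qquad \partial_\mu F^{\mu\nu}=J^\nu-\frac{2\rho}{w}\,b^\nu .
\label{eom}
\end{equation}
The divergence of the second equation gives $(b\cdot\partial)\rho=0$. Analogous identities hold in the metric theories \cite{BFK,AFB}. Thus $\rho$ vanishes for every Fourier mode with $b\cdot q\neq0$. In coordinate space a nonzero $\rho$ is a background source, constant along $b^\mu$, which matter does not generate at this order. We take it to be absent from the initial or asymptotic data.

With $\rho=0$, Eqs.~\eqref{rho} and \eqref{eom} separate into
\begin{equation}
\mathcal E^{\mu\nu}=0,\qquad \partial_\mu F^{\mu\nu}=J^\nu,\qquad \varphi=\frac{\xi\Theta}{2\lambda w}.
\label{sep}
\end{equation}
The first is the linearized Einstein equation on $\bar h_{\mu\nu}$. Its source is $\tau^{\mu\nu}=T^{\mu\nu}/w$, because $T^{\mu\nu}s_{\mu\nu}=\sqrt{-\bar h}\,\tau^{\mu\nu}\delta h_{\mu\nu}$. In the de Donder gauge its solution is
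\begin{equation}
\delta h_{\mu\nu}=2\kappa^2\,\frac{\big(\bar h_{\mu\alpha}\bar h_{\nu\beta}-\frac12\bar h_{\mu\nu}\bar h_{\alpha\beta}\big)\tau^{\alpha\beta}}{\bar h^{\rho\sigma}q_\rho q_\sigma}.
\end{equation}
Using Eq.~\eqref{hbar}, we obtain
\begin{equation}
s_{\mu\nu}=2\kappa^2\,\frac{\big(N_{\mu\alpha}N_{\nu\beta}-\frac12N_{\mu\nu}N_{\alpha\beta}\big)T^{\alpha\beta}}{q^2+\xi(b\cdot q)^2},\qquad
A_\mu=-\frac{J_\mu}{q^2}+q_\mu\chi .
\label{sol}
\end{equation}
It remains to impose the definition \eqref{phi}. Combined with Eq.~\eqref{smap}, it reads
\begin{equation}
\frac2w\,b\cdot A-b^\mu b^\nu s_{\mu\nu}=\frac{2+3\ell}{2w^2}\,\varphi .
\label{chi}
\end{equation}
For $b\cdot q\neq0$ this fixes $\chi$, and Eq.~\eqref{smap} then gives $H_{\mu\nu}$. All the field equations are now satisfied.

\subsection{The amplitude}

The tree amplitude between distinguishable particles is $\mathcal L_{\rm int}$ for particle 2, evaluated on the field of particle 1:
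\begin{equation}
\mathcal M=-\frac12T_2^{\mu\nu}s_{\mu\nu}-J_2^\mu A_\mu+\frac{\xi}{4w}\Theta_2\varphi .
\end{equation}
The function $\chi$ drops out because $q\cdot J_2=0$, and the choice of gauge for $s_{\mu\nu}$ drops out because $q_\mu T_2^{\mu\nu}=0$. Equations \eqref{sep} and \eqref{sol} give our main result,
\begin{equation}
\boxed{\;\mathcal M=\frac{J_1\cdot J_2}{q^2}
-\kappa^2\,\frac{T_1^{\mu\nu}\big(N_{\mu\alpha}N_{\nu\beta}-\frac12N_{\mu\nu}N_{\alpha\beta}\big)T_2^{\alpha\beta}}{q^2+\xi(b\cdot q)^2}
+\frac{\xi^2\,\Theta_1\Theta_2}{8\lambda w^2}\;}
\label{amp}
\end{equation}
for any spins and energies, any direction of $b^\mu$ and any $\ell>-1$. For two electrons one subtracts the same expression with the final particles interchanged. The pole of $\chi$ at $b\cdot q=0$ has cancelled, so Eq.~\eqref{amp} extends continuously to that plane.

The three terms describe the vector, the graviton and the massive mode. The vector pole lies exactly on the light cone of matter, and the massive mode gives only a contact interaction. For any one--particle state, $j^\mu\to2e_ap^\mu$ and $T^{\mu\nu}\to2p^\mu p^\nu$ as $q\to0$. Hence $J^\mu\to2Q_ap^\mu$, with
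\begin{equation}
Q_a=e_a+\zeta\cdot p_a .
\label{Q}
\end{equation}
As in Kaluza--Klein theory, momentum along a preferred direction acts as a charge. The added term has the same sign for particles and antiparticles.

\subsection{Cancellation of the $\xi b^2$ corrections}
\label{cancel}

The part of Eq.~\eqref{amp} proportional to $e_1e_2$ is $j_1\cdot j_2/q^2$. This is the amplitude of ordinary electrodynamics, for every value of $\ell$. Let us see why Ref.~\cite{AF} found otherwise.

That work uses coordinates in which $\bar h_{\mu\nu}=\eta_{\mu\nu}$. In them, Eq.~\eqref{hmap} gives $\bar g^{\mu\nu}=\sqrt w\,\eta^{\mu\nu}-\xi b^\mu b^\nu$. The denominator adopted there is therefore
\begin{equation}
-k^2\left(1+\frac{\ell}{2}\right)+\xi(b\cdot k)^2=-\bar g^{\mu\nu}k_\mu k_\nu+\mathcal O(\xi^2).
\end{equation}
The same metric fixes the electron mass shell, $\bar g^{\mu\nu}p_\mu p_\nu=m^2$, in agreement with the SME coefficient $c_{\mu\nu}$ found in Ref.~\cite{Delhom1}. Ref.~\cite{AF} keeps this deformation in the potential but not in the kinetic energy.

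For a purely timelike $b^\mu$, the deformation is a change in the units of length and time. For $b^\mu=(0,\bb)$ with $\bb$ along $z$, put $a=\xi|\bb|^2$. The mass shell adds $ap_z^2/2m$ to the hydrogen Hamiltonian $\hat H_0=\bp^2/2m-\varrho/r$, apart from a rescaling of $m$. Together with the potential of Ref.~\cite{AF}, the perturbation is
\begin{equation}
\delta\hat H=\frac a2\left(\frac{p_z^2}{m}-\varrho\,\frac{z^2}{r^3}\right)=\frac{ia}{4}\big[\hat H_0,\,zp_z+p_zz\big].
\label{comm}
\end{equation}
A commutator with $\hat H_0$ has no matrix elements between bound states of equal energy. The splitting of the magnetic sublevels thus vanishes.

The cancellation is also visible in the full Lagrangian. Switch off gravity, so that $h_{\mu\nu}=\bar h_{\mu\nu}$, and take $2+3\ell\ne0$, so that Eq.~\eqref{hmap} can be solved locally for $g_{\mu\nu}$. Now rescale
\begin{equation}
b_\mu\to\Lambda b_\mu,\qquad\xi\to\xi/\Lambda^2,\qquad\lambda\to\lambda/\Lambda^2
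\label{scale}
\end{equation}
at fixed $A_\mu$. This leaves $\ell$ unchanged. The metric $g_{\mu\nu}$ depends on $A_\mu$ only through $\sqrt{|\xi|}A_\mu$, so it tends to $\eta_{\mu\nu}$ as $\Lambda\to\infty$. By Eq.~\eqref{chi}, the potential tends to $4\lambda w^2(b\cdot A)^2/(2+3\ell)^2$. The limit is the Lagrangian of electrodynamics with an axial gauge--fixing term. No nongravitational effect can therefore depend on $\ell$ alone.

\section{The corresponding interparticle potentials}

Consider two masses at rest, with $u^\mu=(1,\mathbf 0)$, $T_a^{\mu\nu}=m_au^\mu u^\nu\delta^{(3)}(\mathbf x-\mathbf x_a)$ and $j_a^\mu=e_au^\mu\delta^{(3)}(\mathbf x-\mathbf x_a)$. Write $b^\mu=(b^0,\bb)$ and assume $a=\xi|\bb|^2<1$. Then $N_{00}=(1-a)/w$, and the potential is the Fourier transform of $-\mathcal M$ at $q^0=0$. Rescaling the component of $\bq$ along $\bb$ gives
\begin{equation}
\int\frac{\dd^3q}{(2\pi)^3}\frac{e^{i\bq\cdot\mathbf r}}{\bq^2-\xi(\bb\cdot\bq)^2}=\frac{1}{4\pi r\sqrt{1-a\sin^2\hat\alpha}},
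\end{equation}
where $\hat\alpha$ is the angle between $\mathbf r$ and $\bb$. Consequently,
\begin{equation}
V(\mathbf r)=\frac{(e_1+\zeta^0m_1)(e_2+\zeta^0m_2)}{4\pi r}
-\frac{(1-a)^2}{w^2}\frac{Gm_1m_2}{r\sqrt{1-a\sin^2\hat\alpha}}
-\frac{\xi^2K_{00}^2m_1m_2}{8\lambda w^2}\,\delta^{(3)}(\mathbf r).
\label{V}
\end{equation}
This includes the null vacuum, for which $\ell=0$ although $\zeta^\mu\neq0$.

\subsection{Timelike configuration}

For $b^\mu\to(b,\mathbf 0)$ and $r>0$,
\begin{equation}
V(r)=\frac{1}{4\pi r}\left[e_1e_2+\frac{\xi b}{w}(e_1m_2+e_2m_1)+\frac{\xi^2b^2-4\pi G}{w^2}\,m_1m_2\right].
\label{Vt}
\end{equation}
The leading correction is linear in $\xi b$ and depends on the masses.

For $e_a=0$ and equal masses, vector exchange gives $+\xi^2b^2m^2/4\pi r$ at leading order, whereas Ref.~\cite{Furtado} reports $-\xi^2b^2m^2/16\pi r$. The sign is fixed by the repulsion of like charges. The factor of four comes from the term of the vertex proportional to $(b\cdot A)\,T^\mu{}_\mu$. If only the $00$ component of the propagator is kept, this term halves each vertex. In the full contraction it belongs to the massive mode and contributes only to the contact interaction.

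\subsection{Spacelike configuration}

For $b^\mu=(0,\bb)$ we have $\zeta^0=0$ and $w=1-a$. For $r>0$,
\begin{equation}
V(r,\hat\alpha)=\frac{e_1e_2}{4\pi r}-\frac{Gm_1m_2}{r\sqrt{1-a\sin^2\hat\alpha}}
=\frac{e_1e_2}{4\pi r}-\frac{Gm_1m_2}{r}\left[1+\frac a3-\frac a3P_2(\cos\hat\alpha)+\mathcal O(a^2)\right].
\end{equation}
The Coulomb term is exactly isotropic. A quadrupole appears only in the Newtonian term, with the form known from the metric theory \cite{BK06,Maluf,AFB}. In hydrogen it is suppressed by the further factor $4\pi Gm_em_p/e^2\simeq4\times10^{-40}$.

\subsection{Range of validity and an exact solution}
\label{exact}

Although $\chi$ drops out of the amplitude, its size controls the nonlinear corrections. We can estimate them as follows. Let a source of electrostatic potential $\Phi$ move with speed $v\ll1$ relative to a timelike $b^\mu$, and neglect gravity. Away from the wake of the source, Eq.~\eqref{chi} requires $|A_i|\sim|\Phi|/v$. The term $A_\mu A^\mu$ omitted from $X$ is then small if
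\begin{equation}
|\Phi|\ll b\,v^2 .
\label{valid}
\end{equation}
When $|\bb|\gtrsim|b^0|$, the corresponding condition is $|\Phi|\ll|\bb|$.

Condition \eqref{valid} fails for a source exactly at rest in the timelike frame, which is the configuration of Refs.~\cite{AF,Furtado}. We therefore treat this case without linearizing. We take $\lambda\to\infty$, so that $X=b^2$.

In spherical symmetry $B_\mu$ has only $t$ and $r$ components. The map \eqref{hmap} then multiplies the angular part of the metric by $\sqrt w$ and preserves the determinant of the $(t,r)$ block. Hence $B_{\mu\nu}B^{\mu\nu}$ has the same value in both metrics, and $\sqrt{-g}=\sqrt{-h}/\sqrt w$. The reduced action is the Einstein--Maxwell action for $h_{\mu\nu}$ and $w^{-1/4}B_\mu$, restricted by $h^{\mu\nu}B_\mu B_\nu=\sqrt w\,b^2$. Any spherical Einstein--Maxwell solution obeying this restriction is a stationary point of the reduced action. Since the rotation group is compact, it also solves the full theory \cite{Palais}.

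We take the Reissner--Nordstr\"om solution, with the asymptotic normalization \eqref{hbar}:
\begin{gather}
\dd s_h^2=\frac{f}{\sqrt w}\dd t^2-\sqrt w\left(\frac{\dd r^2}{f}+r^2\dd\Omega^2\right),\qquad f=1-\frac{2\mu}{r}+\frac{GQ^2}{4\pi r^2},\\
B_t=b+\frac{Q}{4\pi r},\qquad B_r^2=\frac{w\,(B_t^2-b^2f)}{f^2}.
\end{gather}
The component $B_r$ does not affect the field strength and has been chosen to satisfy the restriction. It is real at large $r$ if $bQ/4\pi+b^2\mu>0$. For the opposite sign this construction gives no solution.

The physical metric is $g_{\mu\nu}=h_{\mu\nu}/\sqrt w+\xi B_\mu B_\nu/w$. Its $(t,r)$ block has determinant $-1$, so a shift of $t$ by a function of $r$ brings it to the form
\begin{gather}
\dd s_g^2=\mathcal F\,\dd t^2-\frac{\dd r^2}{\mathcal F}-r^2\dd\Omega^2,\nonumber\\
\mathcal F=\frac{f+\xi B_t^2}{w}=1+\frac2r\left(\frac{\zeta^0Q}{4\pi}-\frac\mu w\right)+\frac{(4\pi G+\xi)Q^2}{16\pi^2w\,r^2}.
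\label{RN}
\end{gather}
Related disformal constructions appear in Ref.~\cite{Minamitsuji}. Solutions of the traceless \textit{metric--affine} model with constant $B_t$ are given in Ref.~\cite{AFHBL}.

A slow test particle has the potential energy
\begin{equation}
\frac{e_1Q}{4\pi r}+m_1\big(\sqrt{\mathcal F}-1\big)=\frac{(e_1+\zeta^0m_1)Q}{4\pi r}-\frac{m_1\mu}{wr}+\mathcal O(r^{-2}).
\end{equation}
With $Q=e_2+\zeta^0m_2$ and $\mu=Gm_2/w$, this is Eq.~\eqref{Vt}. The induced charge and the absence of a Coulomb rescaling thus persist nonlinearly. The relativistic corrections of order $\zeta^0$ do differ between the two regimes, because $B_r^2\propto1/r$ contributes to the spatial metric in Eq.~\eqref{RN}. The cross sections below refer to the linear regime.

\section{Scattering induced by the bumblebee field}

\subsection{Electron scattering}

Let an electron of charge $e_1=-e$ and energy $E$ scatter from a heavy spinless target at rest, with mass $M$ and charge $e_2$. We set $P=p+p'$ and $q=p'-p$, so that $q^0=0$ and $|\bq|=2|\bp|\sin(\theta/2)$. With $Q_2=e_2+\zeta^0M$ and $n_\mu=N_{\mu0}$, Eqs.~\eqref{smap}, \eqref{sep} and \eqref{sol} give the fields of the target:
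\begin{align}
A_\mu&=\frac{Q_2u_\mu}{\bq^2},\nonumber\\
H_{\mu\nu}&=\frac{Q_2(\zeta_\mu u_\nu+\zeta_\nu u_\mu)}{\bq^2}
-2\kappa^2M\,\frac{n_\mu n_\nu-\frac12n_0N_{\mu\nu}}{\bq^2-\xi(\bb\cdot\bq)^2}
-\frac{\xi^2MK_{00}}{4\lambda w^2}K_{\mu\nu}.
\label{fields}
\end{align}
We have omitted terms proportional to $q_\mu$ or $q_\nu$, which do not couple to conserved sources.

For on--shell spinors normalized by $\bar uu=2m$, the electron vertices are
\begin{equation}
j^\mu=e_1\,\bar u'\gamma^\mu u,\qquad T^{\mu\nu}=\frac14\,\bar u'\big(\gamma^\mu P^\nu+\gamma^\nu P^\mu\big)u .
\end{equation}
The scattering amplitude is then $-\bar u'\slashed Wu/4\pi$, where
\begin{equation}
W_\mu=e_1A_\mu+\frac14H_{\mu\nu}P^\nu
\label{W}
\end{equation}
is real. The spin average is
\begin{equation}
\frac12\,\mathrm{tr}\big[(\slashed p'+m)\slashed W(\slashed p+m)\slashed W\big]=4(p\cdot W)(p'\cdot W)+q^2W^2 .
\end{equation}
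The complete unpolarized Born cross section is therefore
\begin{equation}
\frac{\dd\sigma}{\dd\Omega}=\frac{(P\cdot W)^2-(q\cdot W)^2-\bq^2\,W_\mu W^\mu}{16\pi^2}.
\label{full}
\end{equation}
As a check, let $\beta=|\bp|/E$ and $x=\sin^2(\theta/2)$. For $\xi=0$ and $e_1=0$, Eq.~\eqref{full} gives
\begin{equation}
\frac{\dd\sigma}{\dd\Omega}=\frac{G^2M^2}{4\beta^4x^2}\left[1+2\beta^2-3\beta^2x+\beta^4(1-x)\right],
\end{equation}
which is the known cross section of a Dirac particle in a Schwarzschild field \cite{DL}.

From now on we drop the graviton and contact terms. With $\zeta^\mu=(\zeta^0,\bz)$ and $Q_1=e_1+\zeta^0E$, Eq.~\eqref{W} becomes
\begin{equation}
W^0=\frac{Q_2}{\bq^2}\left(Q_1-\frac{\bz\cdot\bP}{4}\right),\qquad \mathbf W=\frac{Q_2}{\bq^2}\,\frac{E\bz}{2}.
\end{equation}
Hence, to all orders in $\zeta^\mu$,
\begin{equation}
\frac{\dd\sigma}{\dd\Omega}=\frac{Q_2^2}{16\pi^2|\bq|^4}\left[4E^2\left(Q_1-\frac{\bz\cdot\bP}{2}\right)^2-\bq^2\left(Q_1-\frac{\bz\cdot\bP}{4}\right)^2+\frac{E^2}{4}\,|\bz\times\bq|^2\right].
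\label{vec}
\end{equation}

\subsection{Timelike configuration}

When the terms in $\bz$ are negligible, Eq.~\eqref{vec} reduces to
\begin{equation}
\left(\frac{\dd\sigma}{\dd\Omega}\right)_{0}=\frac{(e_1+\zeta^0E)^2(e_2+\zeta^0M)^2}{64\pi^2\bp^2\beta^2}\,\frac{1-\beta^2x}{x^2}.
\label{Mott}
\end{equation}
The Mott angular distribution is preserved, but its normalization depends on the beam energy and on the target mass. At first order, the fractional change is $2\zeta^0(E/e_1+M/e_2)$. Unlike a constant factor, it cannot be absorbed into the fine--structure constant, and it distinguishes electrons from positrons.

\subsection{Spacelike configuration}

To first order in $\bz$, and for any $\zeta^0$, Eq.~\eqref{vec} gives
\begin{equation}
\frac{\dd\sigma}{\dd\Omega}=\left(\frac{\dd\sigma}{\dd\Omega}\right)_{0}\left[1-\frac{\bz\cdot(\bp+\bp')}{Q_1}\,\frac{1-\beta^2x/2}{1-\beta^2x}\right].
\label{dip}
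\end{equation}
For a purely spacelike background, $Q_a=e_a$. The anisotropy is a dipole in $\bp+\bp'$, which grows with the momentum and changes sign when both momenta are reversed. By contrast, the modulation in Ref.~\cite{AF} is a quadrupole in $\bq$ and does not depend on the energy.

The azimuthal average of $\bp+\bp'$ is $2(1-x)\bp$, and $\dd\Omega=4\pi\,\dd x$ after this average. We introduce a minimum scattering angle and define
\begin{equation}
x_0=\sin^2\frac{\theta_{\min}}{2},\qquad L=-\ln x_0,\qquad \sigma_*=\frac{Q_1^2Q_2^2}{16\pi\bp^2\beta^2},\qquad \Delta=\frac{2\,\bz\cdot\bp}{Q_1}.
\end{equation}
The total cross section is the integral of $\sigma_*x^{-2}\big[1-\beta^2x-\Delta(1-x)(1-\beta^2x/2)\big]$ from $x_0$ to $1$. The transport cross section has the extra weight $1-\cos\theta=2x$. We find
\begin{align}
\frac{\sigma}{\sigma_*}&=\frac1{x_0}-1-\beta^2L-\Delta\left[\frac1{x_0}-1-\Big(1+\frac{\beta^2}{2}\Big)L+\frac{\beta^2}{2}(1-x_0)\right],\\
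\frac{\sigma_{\rm tr}}{2\sigma_*}&=L-\beta^2(1-x_0)-\Delta\left[L-\Big(1+\frac{\beta^2}{2}\Big)(1-x_0)+\frac{\beta^2}{4}(1-x_0^2)\right].
\end{align}
Setting $\Delta=0$ gives the timelike results.

\section{Bounds from atomic and neutron physics}

By Sec.~\ref{cancel}, the atomic limits of Ref.~\cite{AF} do not constrain $\xi b^2$. This parameter appears on its own only in the gravitational term. For a timelike background at rest, the graviton pole gives the speed $(1+\ell)^{-1/2}$. The observation of GW170817 \cite{GW} then requires $|\ell|$ to be below a few times $10^{-15}$, the level already discussed in Ref.~\cite{AFGW}.

Laboratory experiments measure $\zeta^\mu$ instead. The following limits are estimates based on published measurements, and they rest on three assumptions:
\begin{enumerate}
\item The bumblebee field is the photon, with the standard charges and $e\simeq0.303$.
\item The background is nearly uniform across the apparatus, and $\zeta^\mu$ denotes its local value.
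\item The fields lie in the linear regime of Sec.~\ref{exact}.
\end{enumerate}
If the photon is a separate field, the induced force begins at order $\zeta^2$ and these limits do not apply.

\subsection{Timelike configuration of $b^\mu$}

\subsubsection{Hydrogen and antihydrogen}

In hydrogen, Eq.~\eqref{V} gives $Q_eQ_p\simeq-e^2[1+\zeta^0(m_p-m_e)/e]$. The gross--structure frequencies scale as $(Q_eQ_p)^2$, so
\begin{equation}
\frac{\delta\nu}{\nu}=\pm\frac{2\zeta^0(m_p-m_e)}{e}\simeq\pm6.2\,\zeta^0\,\mathrm{GeV},
\end{equation}
where the lower sign holds for antihydrogen. The tolerance $8.1\times10^{-11}$ adopted in Ref.~\cite{AF} gives $|\zeta^0|\lesssim1.3\times10^{-11}\,\mathrm{GeV}^{-1}$. The $1S$--$2S$ frequencies of hydrogen and antihydrogen agree to $2\times10^{-12}$ \cite{ALPHA}. This gives $|\zeta^0|\lesssim1.6\times10^{-13}\,\mathrm{GeV}^{-1}$, with no need for an external value of the fine--structure constant.

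\subsubsection{Neutrality of the neutron}

A much stronger limit follows from Eq.~\eqref{Q}, which gives a slow neutron the charge $Q_n=\zeta^0m_n$. The deflection of cold neutrons in an electric field yields $Q_n=(-0.4\pm1.1)\times10^{-21}e$ \cite{Baumann}. At two standard deviations $|Q_n|<2.6\times10^{-21}e$, so
\begin{equation}
|\zeta^0|\lesssim8.4\times10^{-22}\,\mathrm{GeV}^{-1}.
\label{bound}
\end{equation}
For a timelike or null background, $|\bz|\le|\zeta^0|$. Equation \eqref{bound} then limits all four components in the laboratory frame.

In the timelike case $|\zeta^0|\ge|\ell|/(wb)$ in every frame, where $b=\sqrt{b^2}$. Therefore
\begin{equation}
|\xi b^2|\lesssim8.4\times10^{-22}\,\frac{b}{\mathrm{GeV}}.
\label{boundl}
\end{equation}
Electrode voltages of tens of kilovolts correspond to $\Phi\sim10^{-4}\,\mathrm{GeV}$. For a laboratory speed $v\gtrsim10^{-3}$, condition \eqref{valid} holds if $b\gg10^2\,\mathrm{GeV}$. Within this range, Eq.~\eqref{boundl} lies below the timelike figure of Ref.~\cite{AF} for $b\lesssim10^{11}\,\mathrm{GeV}$, and below the GW170817 limit for $b\lesssim10^6\,\mathrm{GeV}$. At $b=10^4\,\mathrm{GeV}$, for example, it gives $|\xi b^2|\lesssim10^{-17}$. A dependence on $b$ is unavoidable in any nongravitational bound, as the scaling \eqref{scale} shows.

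\subsection{Spacelike configuration of $b^\mu$}

The interaction linear in $\bz$ is odd under parity. It therefore produces no first--order shift of atomic levels with definite parity, and no first--order splitting of their magnetic sublevels.

The neutron measurement still applies, since it limits $\zeta\cdot u$ for the four--velocity $u^\mu$ of the laboratory. Suppose that $b^\mu$ is purely spatial in the frame of the Sun. The orbital speed of the Earth, $10^{-4}$, then turns Eq.~\eqref{bound} into
\begin{equation}
|\zeta_\parallel|\lesssim10^{-17}\,\mathrm{GeV}^{-1},
\end{equation}
where $\zeta_\parallel$ is the component along the orbital velocity at the time of the measurement. A single epoch does not constrain the other components. The model predicts an annual modulation of $Q_n$, which would test both components in the ecliptic plane.

\section{Conclusion}

We obtained the complete tree--level exchange amplitude of \textit{metric--affine} bumblebee gravity, exactly in $\xi$ and for any direction of the vacuum vector. It consists of Maxwell exchange in the matter metric, Einstein exchange in the auxiliary metric and a contact term. The previously reported $\xi b^2$ deformation of the Coulomb interaction cancels, and the quadrupole survives only in the Newtonian potential.

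The physical effect of \textit{non--metricity} is the charge $\zeta\cdot p$. It makes the Mott coupling depend on the energy in a timelike background and produces a dipolar asymmetry in a spacelike one. When the bumblebee field is the photon, it also charges the neutron, which leads to the bound \eqref{bound}.

We have not computed loop corrections. We have also not described the crossover between the linear regime and the solution \eqref{RN}, or the field of a source at rest for which $bQ/4\pi+b^2\mu<0$. Solving these nonlinear problems would show how far the neutron bound extends toward smaller values of $b$.

\end{document}
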